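\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\title{Characterization of the 5-canonical birationality of 3-folds with $p_g\geq 3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\roundup}[1]{\lceil{#1}\rceil}
\newcommand{\rounddown}[1]{\lfloor{#1}\rfloor}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{op}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
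\numberwithin{equation}{section}

\begin{document}
\begin{abstract}
We prove that the fifth canonical map of a 3-fold of general type with $p_g\geq 3$ fails to be birational exactly when the canonical model is a hypersurface $X_{12}\subset\bP(1,1,1,2,6)$ or $X_{22}\subset\bP(1,1,3,4,11)$. This solves the case $p_g=3$, $m=5$ of a problem of M.~Chen and Q.~Zhang.
\end{abstract}
\maketitle

\section{\bf Introduction}

The ground field is $\bC$. Write $\varphi_m$ for the $m$-canonical map of a variety of general type. Bombieri \cite{Bom} proved that $\varphi_5$ is birational for every surface of general type. For 3-folds the known bounds depend on the geometric genus.
\medskip

\centerline{\underline{Table 1}}
\begin{center}
\begin{tabular}{l|l}
\hline\hline
$p_g\geq 4$ & $\varphi_5$ is birational (\cite{IJM}).\\
\hline
$p_g=3$ & $\varphi_6$ is birational (\cite{IJM}).\\
\hline
$p_g=2$ & $\varphi_8$ is birational (\cite{IJM}).\\
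\hline
$p_g=1$ & $\varphi_{14}$ is birational (\cite{Yu}).\\
\hline\hline
\end{tabular}
\end{center}
\medskip

Each bound is sharp, so one would like to know which 3-folds obstruct the preceding map. The failure of $\varphi_4$ was described in \cite{MZ} for $p_g\geq5$ and in \cite{CZ} for $p_g=4$, and that of $\varphi_7$ for $p_g=2$ in \cite{Crit}. The problem at the end of \cite{CZ} asks, among other things, for such a description of $\varphi_5$ when $p_g=3$. The closest result is due to Chen, Hu and Penegini.
\medskip

\noindent{\bf Theorem 0}. (\cite[Theorem 1.4]{CHP})
{\em Let $X$ be a minimal 3-fold of general type with $p_g(X)=3$ whose map $\varphi_5$ is not birational. Then either $X$ is canonically fibered by curves of genus $2$ and $K_X^3=1$, or $X$ is canonically fibered by $(1,2)$ surfaces and has one of finitely many numerical types.}
\medskip

Here a $(j_1,j_2)$ surface is one whose minimal model has $K^2=j_1$ and $p_g=j_2$. Whether the second alternative occurs was left open in \cite[Remark 1.5]{CHP}. We show that it accounts for exactly one family.

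\begin{thm}\label{m1}
Let $X$ be a minimal projective 3-fold of general type with $p_g(X)\geq3$. Then $\varphi_5$ is {\bf not} birational if and only if the canonical model of $X$ is one of the following hypersurfaces:
\begin{itemize}
\item[(1)] $X_{12}=\{w^2=f_{12}\}\subset\bP(1,1,1,2,6)$, with $K=\OO(1)$ and $K^3=1$;
\item[(2)] $X_{22}=\{w^2=f_{22}\}\subset\bP(1,1,3,4,11)$, with $K=\OO(2)$ and $K^3=\frac43$.
\end{itemize}
\end{thm}

\begin{cor}\label{cr}
If $p_g(X)\geq 3$, then $\varphi_5$ has degree at most $2$ onto its image. It is birational unless $p_g(X)=3$ and $K_X^3\in\{1,\frac43\}$.
\end{cor}

The difficulty lies in the degenerate fibers of a pencil of $(1,2)$ surfaces. We control them, without classifying them, by the vanishing order of a Jacobian. The first step is the following theorem, which also covers $p_g=2$.

\begin{thm}\label{m2}
Assume that $p_g(X)\geq2$ and that $|K_X|$ induces a fibration $f:X'\to\Gamma$ of $(1,2)$ surfaces over a curve. With $d$, $e$ and $\iota$ as in the Convention below:
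\begin{itemize}
\item[(1)] $3e\geq 2d+4g(\Gamma)-4$;
\item[(2)] $\varphi_5$ is not birational if and only if $\Gamma=\bP^1$ and $d+e+\sum_P\iota(P)\leq1$.
\end{itemize}
\end{thm}

\noindent{\bf Convention}.
\begin{itemize}
\item[$\diamond$] $V_m=f_*\OO_{X'}(mK_{X'})$, and $Q$ is the line bundle $(V_2/\Sym^2V_1)/\text{torsion}$. We put $d=\deg V_1$ and $e=\deg Q$.
\item[$\diamond$] $\iota(P)$ is a non-negative integer, defined in \ref{frames}, which depends only on the germ of $f$ over $P\in\Gamma$. It is positive whenever the fiber over $P$ of the relative canonical model is not a hypersurface of degree $10$ in $\bP(1,1,2,5)$.
\end{itemize}

\begin{exmp}\label{ex}
(1) The general $X_{12}$ is quasi-smooth, and its only singularities are two points $\frac12(1,1,1)$.

(2) Let $t_0,t_1,z,v,w$ be the coordinates of $\bP(1,1,3,4,11)$ and take $f_{22}$ general. By Bertini's theorem, $X_{22}$ is smooth away from the coordinate points $P_z$ and $P_v$. The monomial $t_0z^7$ shows that $P_z$ has type $\frac13(1,1,2)$. The point $P_v$ is the quotient of a node $w^2=z^2+q(t_0,t_1)+\cdots$ by $\mu_4$, acting with weights $(1,1,3,3)$. Blow up the node. Then $\mu_2$ acts as a reflection in the exceptional quadric, and the quotient by $\mu_4$ is a crepant model with four points $\frac12(1,1,1)$. (The same germ appears in \cite{BDY}.) So $X_{22}$ is a canonical model, with $p_g=3$ and $K^3=\frac{2^3\cdot22}{3\cdot4\cdot11}=\frac43$.
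\end{exmp}

\begin{rem}
(1) The identification of the first family is due to Chen, Hu and Jiang \cite{CHJ}. The reduction to Theorem 0 uses the methods of \cite{MZ,CZ,CHP}, and we include the part that we need. What is new is the treatment of $(1,2)$ pencils. Pencils all of whose fibers are hypersurfaces in $\bP(1,1,2,5)$ are the simple fibrations of Coughlan and Pignatelli \cite{CP}. The main point is to prove that ours is simple.

(2) This paper does not settle the whole problem of \cite{CZ}. In particular, it does not treat $\varphi_4$.
\end{rem}

\section{\bf Preliminaries}

\subsection{\bf Set up}\label{setup}
Let $X$ be a minimal projective 3-fold of general type with $p_g\geq2$. Choose a resolution $\pi:X'\to X$ on which the moving part $|M|$ of $|K_{X'}|$ is free and the fixed and exceptional divisors have simple normal crossing support. Put $L=\pi^*K_X$. Let $f:X'\to\Gamma$ be the fibration in the Stein factorization of the map given by $|M|$, and put $d_1=\dim\Gamma$.

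If $d_1=2$, let $S\in|M|$ be general and put $p=1$. If $d_1=1$, let $S=F$ be a general fiber and define $p$ by $M\equiv pF$. In this case all sections of $V_1$ lie in a line subbundle $\cM\subset V_1$, and $\deg\cM\geq p\geq p_g-1$.

\subsection{\bf Fibrations of $(1,2)$ surfaces}\label{frames}
Here and in \ref{tech} we assume that $d_1=1$ and that $F$ is a $(1,2)$ surface. Recall from \cite{Hor} that $q(F)=0$, and that the canonical model of $F$ is a hypersurface of degree $10$ in the smooth locus of $\bP(1,1,2,5)$.

Let $k=\bC(\Gamma)$. Let $\cR=\bigoplus\cR_m$ be the generic stalk of $\bigoplus V_m$. We view its elements as rational pluricanonical forms on $X'$. A {\it frame} $(x_0,x_1,y)$ consists of a $k$-basis $x_0,x_1$ of $\cR_1$ and an element $y\in\cR_2\setminus\Sym^2\cR_1$. The polynomial ring $A=k[x_0,x_1,y]$ does not depend on the frame, and $\cR=A\oplus Aw$ with $\deg w=5$ and $w^2\in A$. In each degree this is the eigenspace decomposition for a birational involution of $X'$ over $\Gamma$, so it splits every $V_m$. Let $\cL=V_5\cap kw$, a line bundle on $\Gamma$.

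Given a frame and a non-constant $t\in k$, define the 5-canonical form
\begin{equation}\label{J}
J=x_0^4\cdot dt\wedge d(x_1/x_0)\wedge d(y/x_0^2).
\end{equation}
The residue formula for canonical forms on a hypersurface shows that $J\in k^*w$. Hence
$$J^2=\Phi(x_0,x_1,y)=ay^5+\cdots,$$
where $\Phi\in A_{10}$ is square free and $a\in k^*$. Under a change of $t$ or of the frame, $J$ transforms like $dt\otimes(x_0\wedge x_1)\otimes(y\bmod\Sym^2\cR_1)$.

Let $t$ be a local parameter at $P\in\Gamma$. Call a frame {\it regular at $P$} if $x_0,x_1$ is a basis of $(V_1)_P$ and $y\in(V_2)_P$ generates $Q_P$. For such a frame, let $\iota(P)$ be the order at $P$ of $J$ as a rational section of $\cL$. The transformation rule gives
\begin{equation}\label{degrees}
\begin{split}
\deg\cL&=2g(\Gamma)-2+d+e+\textstyle\sum_P\iota(P),\\
\textstyle\sum_P\ord_Pa&=5e-2\big(2g(\Gamma)-2+d+e\big),
\end{split}
\end{equation}
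where $\ord_Pa$ is computed in a frame regular at $P$.

\subsection{\bf Technical inequalities}\label{tech}
Fix $P$ and $t$. Let $E$ be a prime divisor on a smooth model of $X'$ with $r=\ord_Et>0$. For a pluricanonical form $s$ put $o(s)=\frac1r\ord_Es$. For a frame put
$$\theta=1-\tfrac1r,\qquad \sigma=o(J)-\theta,\qquad \kappa=\sigma-o(x_0)-o(x_1)-o(y).$$
For a homogeneous $G\in A$, let $o_0(G)$ be the least value of $o$ on the terms of $G$.

\begin{lem}\label{log}
Let $G,G_0,G_1,G_2\in A$ be nonzero and homogeneous of positive degree. Then:
\begin{itemize}
\item[(1)] $o\Big(\det\frac{\partial(G_0,G_1,G_2)}{\partial(x_0,x_1,y)}\Big)\geq o(G_0)+o(G_1)+o(G_2)-\sigma$;
\item[(2)] $\kappa\geq0$, and $o(\partial G/\partial u)\geq o(G)-o(u)-\kappa$ for $u\in\{x_0,x_1,y\}$;
\item[(3)] $o_0(G)\leq o(G)\leq o_0(G)+\kappa\deg G$.
\end{itemize}
\end{lem}
\begin{proof}
Put $n_i=\deg G_i$. By the chain rule, the product of $J$ and the determinant equals
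$$\frac{t\,G_0G_1G_2}{n_0}\cdot d\log t\wedge d\log\frac{G_1^{n_0}}{G_0^{n_1}}\wedge d\log\frac{G_2^{n_0}}{G_0^{n_2}}.$$
A wedge product of logarithmic differentials has at most a simple pole along $E$. This gives (1).

For (2), apply (1) to the frame itself, and then to the frame with $u$ replaced by $G$. Up to a positive integer factor, each coefficient of $G$ is obtained from $G$ by at most $\deg G$ differentiations. So (2) implies (3).
\end{proof}

\begin{lem}\label{simple}
One has $\iota(P)\geq0$. If $\iota(P)=0$, then $\bigoplus(V_m)_P=\OO_P[x_0,x_1,y,J]$ for any frame regular at $P$.
\end{lem}
\begin{proof}
We have $\iota(P)=\min_E\rounddown{o(J)}$, where $E$ runs through the components of $f^{-1}(P)$. In a regular frame $o(J)=\theta+\sigma\geq\theta$, so $\iota(P)\geq0$.

Suppose that $o(J)<1$ for some $E$. Then $\sigma=0$, so $\kappa$, $o(x_i)$ and $o(y)$ all vanish. By Lemma \ref{log}(3), $o(G)$ is the least order at $P$ of the coefficients of $G$. Thus $G$ has regular coefficients whenever $G$ or $GJ$ is regular along $E$.
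\end{proof}

To bound the coefficient $a$ we pass to a fibration of genus $2$.

\begin{lem}\label{genus2}
Let $T$ be a smooth surface, proper over a neighborhood of $P$, with function field $k(\eta,j)$. Here $j^2=G(\eta)$, and $G=a\eta^5+\cdots$ is square free. Assume that $\omega=dt\wedge d\eta/j$ is regular over $P$ and that $\ord_Pa<0$. Then $t^{-1}(\eta-b)\,\omega$ is regular over $P$ for some $b\in k$.
\end{lem}
\begin{proof}
Embed $k$ in the field of Puiseux series in $t$, with its valuation $v$. A closed disc $D=D(c,\rho)=\{\eta:v(\eta-c)\geq\rho\}$, with $\rho\in\bQ$, defines a valuation $v_D$ by $v_D(\eta-c')=\min\{\rho,v(c-c')\}$. The valuations so obtained on $k(\eta)$ are exactly the restrictions of $\ord_E/\ord_Et$, where $E$ is a curve over $P$ on a blow-up of $T$. Moreover
$$\frac{\ord_E(dt\wedge d\eta)+1}{\ord_Et}=1+\rho.$$
Indeed, the left side is unchanged by finite extensions. After truncating $c$ and adjoining a root of $t$, the valuation is monomial in that root and $\eta-c$.

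Put $h(D)=\rho-\frac12v_D(G)$. It follows that, for a polynomial $g(\eta)$ of degree at most $1$, the form $g\omega$ is regular over $P$ if and only if
$$v_D(g)+1+h(D)>0\quad\text{for all }D.$$
In particular $h>-1$. For a fixed center, $h$ is a piecewise linear function of $\rho$ with slope $1-n/2$, where $n$ is the number of roots of $G$ in the disc.

The discs containing at least three of the five roots are nested. Let $D_0$ be the smallest one. It is Galois invariant, so the mean of the roots in it lies in $D_0\cap\bC((t))$. Truncating this mean gives $b\in D_0\cap k$.

Given $D$, let $D_1=D(b,\rho_1)$ be the smallest disc containing $D$ and $D_0$. A disc which contains $D$ and is strictly smaller than $D_1$ has at most two roots. Hence $h(D)\geq h(D_1)$. Also $v_D(\eta-b)\geq\rho_1$. So it suffices to prove $\rho_1+h(D_1)>0$. If $\rho_1\geq1$, this follows from $h>-1$. If $\rho_1<1$, the bound $v_{D_1}(G)\leq5\rho_1-1$ gives $\rho_1+h(D_1)\geq\frac12(1-\rho_1)>0$.
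\end{proof}

\begin{prop}\label{lead}
In a frame regular at $P$, one has $\ord_Pa\geq0$.
\end{prop}
\begin{proof}
Put $x=x_1/x_0$, $\eta=y/x_0^2$ and $j=J/x_0^5$. Then \eqref{J} reads $x_0=dt\wedge dx\wedge d\eta/j$. Shrink $\Gamma$ around $P$, and blow up $X'$ so that $x$ becomes a morphism to $\bP^1$.

For general $c\in\bC$, the surface $T=\{x=c\}$ is smooth and is birational to $j^2=\Phi(1,c,\eta)$. The right side of this equation is square free. The form $\omega=dt\wedge d\eta/j$ is regular on $T$, because it is the residue of $x_0/(x-c)$ up to sign.

The sheaf $R^1f_*\omega_{X'}$ is torsion free \cite{Kol} of rank $q(F)=0$, so it vanishes. Thus $f_*\omega_{X'}(T)\to f_*\omega_T$ is surjective. Multiplication by $x_1-cx_0$ embeds $f_*\omega_{X'}(T)$ in $V_2$. Therefore every 2-form on $T$ which is regular over $P$ is the residue of $s/(x_1-cx_0)$ for some
$$s=\gamma y+q(x_0,x_1)\in(V_2)_P,\qquad \gamma\in\OO_P.$$
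This residue is $\pm(\gamma\eta+q(1,c))\,\omega$. So no form $t^{-1}(\eta-b)\omega$ is regular, and Lemma \ref{genus2} gives $\ord_Pa\geq0$.
\end{proof}

\subsection{\bf Other required results}
Return to the general setting of \ref{setup}. Take a free linear system on $S$, and let $C$ be an irreducible component of a general member. Let $\beta>0$ be a rational number such that $L|_S-\beta C$ is numerically equivalent to an effective $\bQ$-divisor. Put
$$\xi=(L\cdot C),\qquad \alpha_m=\Big(m-1-\frac1p-\frac1\beta\Big)\xi.$$

\begin{thm}\label{key} {\rm(\cite[Theorem 3.6]{MZ}, \cite[Theorem 2.1]{CZ})}
\begin{itemize}
\item[(1)] If $\alpha_m>1$, then $m\xi\geq\deg K_C+\roundup{\alpha_m}$.
\item[(2)] If $\alpha_m>2$ and $|mK_{X'}||_S$ distinguishes the different general curves $C$, then $\varphi_m$ is birational.
\end{itemize}
\end{thm}

\begin{thm}\label{pos}
Assume $d_1=1$.
\begin{itemize}
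\item[(1)] {\rm(\cite{Fuj,Ka1})} The bundle $V_m\otimes\omega_\Gamma^{-m}$ is nef for every $m\geq1$.
\item[(2)] {\rm(\cite{Ka2}; see \cite[Theorem 2.4, Corollary 2.5]{CZ})} If $\Gamma=\bP^1$, then $V_m(m)$ is globally generated for $m\geq2$. Moreover $L|_F-\frac p{p+1}K_{F_0}$ is $\bQ$-effective, where $K_{F_0}$ is pulled back from the minimal model $F_0$ of $F$.
\end{itemize}
\end{thm}

The first assertion of (2) restates the surjectivity of $H^0(m(K_{X'}+F))\to H^0(mK_F)$.

\begin{thm}\label{vol1} {\rm(\cite{CHJ})}
If $p_g(X)=3$ and $K_X^3=1$, then the canonical model of $X$ is a hypersurface $w^2=f_{12}$ in $\bP(1,1,1,2,6)$.
\end{thm}

We also use Bombieri's results \cite{Bom} for surfaces of general type with $p_g>0$. The map $\varphi_4$ is birational except for $(1,2)$ surfaces, and $\varphi_3$ is birational except for $(1,2)$ and $(2,3)$ surfaces.

\section{\bf Proof of the main theorem}

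\subsection{\bf Part one. $d_1=1$}\hfill

A vector bundle on $\Gamma$ with all slopes greater than $2g(\Gamma)$ has global sections surjecting onto the sum of any two of its fibers. When $g(\Gamma)\geq2$, Theorem \ref{pos}(1) shows that $V_5$ is such a bundle, so $\varphi_5$ is birational. We may therefore assume $g(\Gamma)\leq1$.

\begin{proof}[{\bf Proof of Theorem \ref{m2}}]
Statement (1), for any $\Gamma$, follows from \eqref{degrees} and Proposition \ref{lead}.

If $H^0(\cL)=0$, then $\varphi_5$ factors through the involution. Suppose that $H^0(\cL)\neq0$. By Theorem \ref{pos}, all slopes of $\cM^3\otimes V_2\subset V_5$ exceed $2g(\Gamma)$. So $\varphi_5$ separates fibers, and its restriction to $F$ includes $x_0^5$, $x_0^4x_1$, $x_0^3y$ and $J$. Hence $\varphi_5$ is birational.

If $g(\Gamma)=1$, then $d\geq2$ and $e\geq0$, so $\deg\cL>0$ by \eqref{degrees}. If $\Gamma=\bP^1$, then $H^0(\cL)=0$ is equivalent to $d+e+\sum\iota(P)\leq1$.
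\end{proof}

For the rest of this part, assume that $p_g(X)=3$ and that $\varphi_5$ is not birational.

\begin{lem}\label{12}
The surface $F$ is a $(1,2)$ surface and $\Gamma=\bP^1$.
\end{lem}
\begin{proof}
By Theorem \ref{m2} it suffices to prove the first assertion. If $g(\Gamma)=1$, then $\cM\otimes V_4\subset V_5$ has slopes at least $3$. So $\varphi_{4,F}$ is not birational, and $F$ is a $(1,2)$ surface.

If $\Gamma=\bP^1$, then $\cM=\OO(2)$ and $\cM^2\otimes V_3\subset V_5$ has slopes at least $1$. So $\varphi_{3,F}$ is not birational. Suppose that $F$ is a $(2,3)$ surface, and take $C$ in the free system $|K_{F_0}|$. Such curves are distinguished by $|3K_F|$. We have $p=2$, and Theorem \ref{pos}(2) gives $\beta=\frac23$ and $\xi\geq\frac43$. Then $\alpha_5\geq\frac83$, which contradicts Theorem \ref{key}(2).
\end{proof}

Theorems \ref{pos}(1) and \ref{m2} now give
\begin{equation}\label{start}
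V_1=\OO(2)\oplus\OO(d-2),\qquad d\in\{0,1\},\qquad e\geq-1,\qquad\deg\cL\leq-1.
\end{equation}
When $d=1$, Theorem \ref{m2} forces $e=0$ and $\iota=0$. The main task is to exclude $d=0$.

For this we keep only one component of each fiber. For each $P$, choose a component $E_P$ of $f^{-1}(P)$ on which $o(J)$ is least, and use the notation of \ref{tech} for $E=E_P$. For $m=1,2$, let $V_m'$ be the sheaf whose stalk at $P$ is $\{s\in\cR_m:o(s)\geq0\}$. It contains $V_m$ and agrees with it at almost all points. By Lemma \ref{log}(3) it is a vector bundle.

Let $Q'$ be the image of $V_2'$ in $\cR_2/\Sym^2\cR_1$, and let $\cM'$ be the saturation of $\cM$ in $V_1'$. Put $d'=\deg V_1'\geq0$ and $e'=\deg Q'\geq-1$.

Choose an {\it adapted frame} at $P$ as follows:
\begin{itemize}
\item[$\diamond$] $x_0$ generates $\cM'_P$;
\item[$\diamond$] $x_1$ has the largest value of $o$ in its class modulo $kx_0$;
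\item[$\diamond$] $y$ has the largest value of $o$ in its class modulo $\Sym^2\cR_1$;
\item[$\diamond$] $o(x_0)$, $o(x_1)$ and $\varepsilon:=o(y)$ lie in $[0,\theta]$.
\end{itemize}
The maxima exist because $\kappa\geq0$ and $J$ depends only on the classes. The last condition is arranged by multiplying by powers of $t$. Then $x_0,x_1$ is a basis of $(V'_1)_P$, and $y$ generates $Q'_P$.

In this frame put $\iota'=\rounddown{o(J)}$ and $\nu=\ord_Pa$. We have $0\leq\sigma\leq\iota'$ and $o(\Phi)=2\theta+2\sigma$. By the choice of $E_P$, the number $\iota'$ is the order of $J$ in $\cL$. As in \eqref{degrees}, we obtain
\begin{equation}\label{budget}
d'+e'+\sum_P\iota'\leq1,\qquad\sum_P\nu=3e'-2d'+4.
\end{equation}
Differentiating $\Phi$ five times in $y$ and using Lemma \ref{log}(2) gives
\begin{equation}\label{nu}
\nu\geq2\theta+2o(x_0)+2o(x_1)-3(\varepsilon+\kappa).
\end{equation}

\begin{lem}\label{mu}
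In an adapted frame, $o(\Phi)\leq o_0(\Phi)+\mu\kappa$ for some integer $0\leq\mu\leq5$. If $o(x_0)=o(x_1)=0$, then $o=o_0$ on forms in $x_0,x_1$, and one can take $\mu\leq3$, with $\mu=3$ only if $o_0(\Phi)<\nu+5\varepsilon$.
\end{lem}
\begin{proof}
Let $B=\bC[t^{\pm1}][X_0,X_1]$. The graded ring of $o_0$ is $B[Y]$. Write $\overline G\in B[Y]$ for the initial form of $G$. The natural map from $B[Y]$ to the graded ring of $o$ has a prime kernel $\fp$, homogeneous for both the degree and $o_0$. One has $o(G)=o_0(G)$ exactly when $\overline G\notin\fp$. By Lemma \ref{log}(2), the asserted inequality holds if some partial derivative of $\overline\Phi$ of order $\mu$ lies outside $\fp$.

Since the frame is adapted, $\fp$ contains no nonzero form of degree $1$, and no form of degree $2$ which involves $Y$.

Suppose first that $\fp\cap B=0$. If $\fp=0$, take $\mu=0$. Otherwise $\fp=(g)$, where $g$ is irreducible, involves $Y$ and has degree at least $3$. Write $\overline\Phi=g^\mu h$ with $g\nmid h$. Then $\partial_Y^\mu\overline\Phi\notin\fp$ and $\mu\leq3$. If $\mu=3$, then $\deg g=3$ and $\deg h=1$, so $Y^5$ does not occur in $\overline\Phi$.

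When $o(x_0)=o(x_1)=0$, the bihomogeneous elements of $B$ are units times products of linear forms. So $\fp\cap B=0$, and the second assertion follows.

Suppose next that $\fp\cap B\neq0$. This prime is bihomogeneous and does not contain $X_0$, so it has height one. Let $g$ be a generator. It involves $X_1$ and has degree at least $2$. Write $\overline\Phi=g^ih$ with $g\nmid h$, and let $l\leq5-i$ be the $Y$-degree of $h$ modulo $g$. Then $\partial_{X_1}^i\partial_Y^l\overline\Phi$ is congruent modulo $g$ to an element of $B\setminus(g)$. So we can take $\mu=i+l\leq5$.
\end{proof}

\begin{lem}\label{nu0}
If $\iota'\leq1$, then $\nu\geq0$.
\end{lem}
\begin{proof}
If $\varepsilon+\kappa\leq\theta$, then \eqref{nu} gives $\nu\geq-\theta>-1$. Otherwise $\sigma\leq1$ forces $\varepsilon+\kappa=\sigma=1$ and $o(x_0)=o(x_1)=0$. Since $o_0(\Phi)\leq\nu+5\varepsilon$ and $\varepsilon\leq\theta$, Lemma \ref{mu} yields
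$$\nu\geq2\theta+2-\mu(1-\varepsilon)-5\varepsilon\geq-1+\frac{3-\mu}r.$$
Here $\mu\leq3$, and the first inequality is strict when $\mu=3$. So again $\nu>-1$.
\end{proof}

We obtain a further global constraint by reducing $\Phi$ modulo $x_0$. Let $\cE$ be the image of $V_2'$ in $\cR_2/x_0\cR_1$. This bundle has rank $2$. A local basis is $t^{-\tau}x_1^2$, $y$, where
$$\tau=\max\{\rounddown{o(g)}:\ g\in x_1^2+x_0\cR_1\}.$$
For such a $g$, the choice of $x_1$ gives $o(\partial g/\partial x_1)\leq o(x_1)$. Applying Lemma \ref{log}(1) to $(x_0,g,y)$ and to $(x_0,g,G)$, we get
\begin{equation}\label{tau}
\tau\leq2o(x_1)+\kappa,\qquad o(\partial G/\partial y)\geq o(G)+\tau-\sigma-o(x_1).
\end{equation}
Put $b'=\deg(V_1'/\cM')$. Then $\deg\cE=2b'+e'+\sum\tau$. Both summands of $\cE$ have degree at least $-2$ by Theorem \ref{pos}(2). So the larger degree $\lambda$ satisfies
\begin{equation}\label{lambda}
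\lambda\leq2b'+e'+2+\sum_P\tau.
\end{equation}
Since $a\neq0$, the class of $\Phi$ modulo $x_0$ is a nonzero rational section of $\Sym^5\cE\otimes\OO(4-2d'-2e')$. Let $n$ be minus its order at $P$. Then
\begin{equation}\label{quintic}
5\lambda+4-2d'-2e'+\sum_Pn\geq0.
\end{equation}

\begin{lem}\label{flat}
One has $d'\geq1$.
\end{lem}
\begin{proof}
Suppose $d'=0$. Then $V_1'=V_1=\OO(2)\oplus\OO(-2)$ and $b'=-2$. As $H^1(V_1)\neq0$, there is a nonzero holomorphic 2-form $\alpha$ on $X'$. Its restriction to $F$ is nonzero because $q(F)=0$.

Consider the map $\omega_{\bP^1}\to V_1$ given by $dt\mapsto dt\wedge\alpha$. On $H^1$ it sends the class of a point to $c_1(F)\wedge\alpha$, which is nonzero since $\int_F\alpha\wedge\overline\alpha\neq0$. Hence $dt\wedge\alpha$ generates $V_1/\cM$ at every $P$. As $o(dt\wedge\alpha)\geq\theta$, we conclude that
$$o(x_1)=\theta\quad\text{at every point }P.$$

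Put $N=5\tau+n$. From \eqref{lambda} and \eqref{quintic} we get
\begin{equation}\label{sumN}
\sum_PN\geq6-3e'.
\end{equation}
Lemma \ref{mu} gives $o_0(\Phi)\geq4\theta+2\varepsilon-(\mu-2)\kappa$. The two basis elements $t^{-\tau}x_1^2$ and $y$ have orders $2\theta-\tau$ and $\varepsilon$. So $n\leq5\max\{2\theta-\tau,\varepsilon\}-o_0(\Phi)$, and
\begin{equation}\label{N}
N\leq\max\{6\theta-2\varepsilon,\ 5\tau+3\varepsilon-4\theta\}+(\mu-2)\kappa.
\end{equation}
By \eqref{budget} we have $\sum\iota'\leq1-e'\leq2$. Since $\iota'\geq\sigma\geq\theta$, each point $P$ has one of the following four types.

\begin{itemize}
\item[(i)] $r=1$. Then $\theta=\varepsilon=0$. Lemma \ref{mu} gives $\tau=0$ and $\mu\leq3$. So $N\leq\kappa\leq\iota'$.
\item[(ii)] $r\geq2$ and $\iota'=1$. Then $\varepsilon+\kappa\leq\frac1r$, and $\tau\leq1$ by \eqref{tau}. So $N\leq\max\{6-\frac3r,1+\frac7r\}$, whence $N\leq5$. Also \eqref{nu} gives $\nu\geq4-\frac7r$, whence $\nu\geq1$.
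\item[(iii)] $r\geq2$, $\iota'=2$ and $\tau\leq1$. Then $\varepsilon+\kappa\leq1+\frac1r$. So $N\leq\max\{9-\frac3r,4+\frac7r\}$, whence $N\leq8$.
\item[(iv)] $r\geq2$, $\iota'=2$ and $\tau\geq2$. Using the second inequality of \eqref{tau} five times, we get
$$\nu\geq2\theta+2\sigma+5(2-\sigma-\theta)\geq4-3\theta>1.$$
\end{itemize}

If $e'=1$, then $\sum N\leq0$. If $e'=0$, then $\sum N\leq5$. Both contradict \eqref{sumN}. Hence $e'=-1$ and $\sum N\geq9$. This requires two points of type (ii) or one point of type (iv). All other points have $\iota'=0$, so Lemma \ref{nu0} gives $\sum\nu\geq2$. But $\sum\nu=1$ by \eqref{budget}, a contradiction.
\end{proof}

\begin{lem}\label{split}
One has $\iota'=0$ at every point, $V_1'=\OO(2)\oplus\OO(-1)$ with $\cM'=\cM$, and $V_2'=\Sym^2V_1'\oplus\OO$.
\end{lem}
\begin{proof}
Lemma \ref{flat} and \eqref{budget} give $\sum\iota'\leq1$. By Lemma \ref{nu0} we then have $3e'\geq2d'-4$. Together with $d'\geq1$ and $d'+e'+\sum\iota'\leq1$, this forces $d'=1$, $e'=0$ and $\iota'=0$ everywhere.

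Thus $\sigma=0$ at every point, and $o(G)$ is the least order of the coefficients of $G$. It follows that $\tau=0$, that $n\leq0$, and that $\Sym^2V_1'$ is saturated in $V_2'$. Now \eqref{quintic} gives $\lambda\geq0$, and \eqref{lambda} gives $b'\geq-1$. Since $\deg\cM'\geq2$, we get $b'=-1$ and $\cM'=\cM$.

The bundle $\cE$ is an extension of $Q'=\OO$ by $\OO(-2)$, and it has a nonzero section because $\lambda\geq0$. This section generates $Q'$. It lifts to $V_2'$, since $H^1(\cM\otimes V_1')=0$.
\end{proof}

From now on we use frames compatible with these splittings. The coefficient of $x_0^ix_1^jy^l$ in $\Phi$, where $i+j+2l=10$, is then a section of
\begin{equation}\label{coef}
\OO(2i-j+2)=\OO(22-3j-4l).
\end{equation}

\begin{lem}\label{d=1}
One has $V_1=V_1'$, that is, $d=1$.
\end{lem}
\begin{proof}
Let $t$ be an affine coordinate centered at $P$, and trivialize the summands over the affine line. The form $x_0$ is regular. Suppose that $\ord_Ex_1<0$ for some component $E$ of $f^{-1}(P)$.

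Taking the coefficient of $x_1^2$ gives a nonzero map $V_2\subset V_2'\to\OO(-2)$. It is surjective because $V_2(2)$ is globally generated. So there is a form
$$x_1^2+c_1x_0x_1+c_2x_0^2+c_3y\qquad(c_i\in\OO_P)$$
which is regular along $E$. This forces $\ord_Ey\leq2\ord_Ex_1<0$.

Adjoin a square root of $y$, and put $u_i=x_i/y^{1/2}$ and $u=J/y^{5/2}$. We obtain the hypersurface
$$W=\{u^2=\Phi(t;u_0,u_1,1)\}\subset\mathbb A^4,$$
which is generically finite over $X'$. An extension of $\ord_E$ has a center on $W$, and that center lies in $\{u_0=0\}$.

The polynomial $\Phi(t;u_0,u_1,1)$ is square free over $k$. It is not divisible by $t^2$, since $o(\Phi)<2$ along $E_P$. By \eqref{coef}, its restriction to $u_0=0$ is $a(t)+cu_1^2$, a nonzero polynomial of degree at most $2$. So near the center it is reduced of multiplicity at most $2$. There $W$ has at worst $cA$ singularities, which are canonical.

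By \eqref{J}, the pull-back of $x_1$ to $W$ is $\pm2u_1\,dt\wedge du_0\wedge du_1/u$. It is a section of $\omega_W$, so it is regular on every smooth model of $W$. A form of top degree is regular if its pull-back under a finite extension is. This contradicts $\ord_Ex_1<0$.
\end{proof}

\begin{thm}\label{d1}
If $p_g(X)=3$, $d_1=1$ and $\varphi_5$ is not birational, then the canonical model of $X$ is a hypersurface $X_{22}\subset\bP(1,1,3,4,11)$.
\end{thm}
\begin{proof}
Since $d=1$, Theorem \ref{m2} gives $e=0$ and $\iota(P)=0$ for all $P$. Hence $V_2=V_2'$ and $\cL=\OO(-1)$. By Lemma \ref{simple},
$$V_m=\bigoplus\OO(2i-j-s)\,x_0^ix_1^jy^lJ^s,\qquad i+j+2l+5s=m,\quad s\in\{0,1\}.$$

Let $t_0,t_1$ be homogeneous coordinates on $\bP^1$, and give $z,v,w$ the weights $3,4,11$. Send a section $h(t_0,t_1)\,x_0^ix_1^jy^lJ^s$ to $h(t_0,t_1)\,z^jv^lw^s$. The image has weighted degree $2m$. Every monomial of degree $2m$ with $s\leq1$ is obtained, because $3j+4l+11s\leq2m$ implies $j+2l+5s\leq m$.

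By \eqref{coef}, the relation $J^2=\Phi$ becomes $w^2=f_{22}(t_0,t_1,z,v)$. So the canonical ring of $X$ is the even part of $\bC[t_0,t_1,z,v,w]/(w^2-f_{22})$.
\end{proof}

\subsection{\bf Part two. $d_1=2$}\hfill

The next statement is part of Theorem 0. We give a short proof.

\begin{prop}\label{d2}
If $p_g(X)=3$, $d_1=2$ and $\varphi_5$ is not birational, then $K_X^3=1$.
\end{prop}
\begin{proof}
Let $C$ be a general fiber of $f$ and put $L_S=L|_S$. Then $S|_S\equiv\beta C$ for an integer $\beta\geq1$, and $L_S\equiv\beta C+Z$ with $Z\geq0$. Kawamata--Viehweg vanishing shows that $|5K_{X'}||_S$ contains $|K_S+\roundup{3L_S}|$ up to a fixed divisor. Since $3L_S-2C-\frac2\beta Z$ is nef and big, vanishing on $S$ shows that this system distinguishes the curves $C$.

Theorem \ref{key}(1) gives $\xi\geq\frac23$ on letting $m\to\infty$, and then $\xi\geq\frac45$ on taking $m=5$. If $\xi\geq\frac{m-1}m$ with $m\geq5$, then $\alpha_{m+1}>m-3$, so $\xi\geq\frac m{m+1}$. Hence $\xi\geq1$. By Theorem \ref{key}(2), we must have $\xi=\beta=1$, and $L_S-sC$ is not big for $s>1$.

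For $0\leq s<1$, let $L_S-sC=P_s+N_s$ be the Zariski decomposition, and put $u(s)=(P_s\cdot C)$. Then $u$ is concave and $L_S^2=2\int_0^1u(s)\,ds$ by \cite[Theorem 6.4]{LM}. Also $u(s)\geq1-s$, because $L_S-sC\equiv(1-s)L_S+sZ$.

Apply vanishing to $3L_S-C-3N_{1/3}=3P_{1/3}$. It shows that $|K_S+\roundup{3L_S}||_C$ contains a system $|K_C+D|$ with $\deg D\geq3u(\frac13)$. As $\varphi_5$ is not birational, $u(\frac13)\leq\frac23$. Concavity now forces $u(s)=1-s$, so $L_S^2=1$.

Finally $K_X^3\geq L_S^2=1$, while the Hodge index inequality gives $K_X^3\cdot(L\cdot S^2)\leq(L^2\cdot S)^2=1$. Since $(L\cdot S^2)=\beta\xi=1$, we get $K_X^3=1$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{m1} and Corollary \ref{cr}}]
Suppose that $\varphi_5$ is not birational. Then $p_g(X)=3$ by \cite[Theorem 1.2]{IJM}, so $d_1\leq2$. If $d_1=1$, apply Theorem \ref{d1}. If $d_1=2$, apply Proposition \ref{d2} and Theorem \ref{vol1}.

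Conversely, $5K$ is $\OO(5)$ on $X_{12}$ and $\OO(10)$ on $X_{22}$. In both cases this degree is smaller than the weight of $w$. The forms of that degree define a birational map of $\bP(1,1,1,2)$, respectively of $\bP(1,1,3,4)$. So $\varphi_5$ has degree exactly $2$.
\end{proof}

\begin{op}
Find the corresponding explicit lists for $\varphi_5$ when $p_g=2$, and for $\varphi_4$ when $p_g=3$.
\end{op}

\end{document}
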